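\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CH}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Span}{span}

\title{Exact Microstructures with Three Incompatible States}
\author{Claude}
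\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a homogeneous second-order linear system with constant coefficients which has non-constant solutions taking only three values, no two of which differ by an element of the wave cone. This settles the three-state problem posed by Sorella and Tione. The system consists of two equations for two unknowns. These two numbers, the order and the number of states are all the least possible. The example can be based on any $T_3$, after an arbitrarily small enlargement of the cone of compatible directions, and it transfers to an operator of constant rank.

No system with this property has compactly supported solutions in the plane of the states. We therefore thicken the $T_3$ to a polygon with compatible edges, and laminate polynomial maps into this polygon instead of points.
\end{abstract}

\section{Introduction}

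Two phases of a solid can meet along a stress-free planar interface only if their strains are compatible. It is a basic question in the theory of microstructure how many phases are needed before an exact mixture can form although no two of them are compatible.

The question makes sense for any linear differential constraint. Let $\A$ be a homogeneous operator with constant real coefficients, let $\Omega\subset\R^n$ be open, bounded and connected, and let $K$ be a set of $s$ pairwise incompatible states (Definition~\ref{def:compatibility}). The \emph{$s$-state problem} is
\begin{equation}\label{eq:problem}
\A v=0\quad\text{in the sense of distributions in }\Omega,\qquad v\in K\quad\text{a.e.\ in }\Omega .
\end{equation}
It is \emph{rigid} if all its solutions are constant, and \emph{flexible} otherwise.

For gradients the answer is known. The problem is rigid for up to four states \cite{BJ,CK}, and Kirchheim and Preiss found five states for which it is flexible \cite[Section~4.3]{K}; see also \cite{FS}. For general operators, De~Philippis, Palmieri and Rindler \cite{DPR} proved that two states are always rigid. Sorella and Tione \cite{ST} constructed an operator with four flexible states. They also deduced from a theorem of Palombaro and Ponsiglione \cite{PP} that three states are rigid for every first-order operator, and asked whether the same holds for operators of order two or higher \cite[Open Question~1]{ST}.

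Three incompatible states can support \emph{approximate} solutions if they form a $T_3$. This was shown for linear strains in \cite{BFJK} and for divergence-free fields in \cite{GN}. Chenchiah and Schl\"omerkemper \cite{CS} studied $T_3$s systematically and found them in monoclinic-I martensite. However, the $T_3$s of \cite{GN} and the diagonal $T_3$ of \cite{BFJK} are rigid for exact solutions \cite{PP,IKRTZ}.

We show that the three-state problem is nevertheless flexible, already for operators of order two.

\paragraph{Strategy.}
We use $T_3$s and their nodes as in \cite{CS}, where polytopes with compatible edges also appear. We attach three thin triangles to the triangle formed by the nodes of a $T_3$. The result is a non-convex hexagon $U$ with compatible edges whose only convex corners are the three states. As in \cite{ST}, the operator is chosen afterwards to fit the geometry.

At this point one would like to apply convex integration \cite{MS,ST}, which adds localised oscillations in compatible directions. This is impossible: if a non-zero compactly supported solution with values parallel to the plane of $K$ exists, then the problem is rigid (Remark~\ref{rem:obstruction}).

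We therefore split the independent variable into a slow part $x\in\R^4$ and a fast part $y$. Our operator has waves which oscillate in $y$. They can be approximately localised in $y$, but their amplitudes must be constant along some direction in $x$, which we are free to choose. We regard $v(\cdot,y)$ as a single point in a space of polynomial \emph{profiles}, and laminate in that space. A profile that depends on only two linear forms can be driven towards $K$. Each step leaves a small error that depends on all four slow variables. The main point of the proof is that the lamination hull of the two-variable profiles is \emph{open} in the space of all profiles (Proposition~\ref{prop:open}), so that these errors do no harm.

\paragraph{Results.}
Our main result is Theorem~\ref{thm:main}. Whenever three points of $\R^2$ form a $T_3$ with respect to an open cone, there is a second-order $2\times2$ system in $28$ variables whose wave cone lies in that cone and for which \eqref{eq:problem} is flexible. The solutions take all three values in every ball. Example~\ref{eg:explicit} gives explicit states and coefficients.

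The result has two variants. Three states are flexible for the double divergence acting on pairs of symmetric matrix fields, which has constant rank (Corollary~\ref{cor:divdiv}). If a higher order is allowed then nine variables suffice, and the wave cone can consist of just six lines (Theorem~\ref{thm:nine}).

By \cite{DPR} and \cite{ST}, neither the number of states nor the order in Theorem~\ref{thm:main} can be lowered. Proposition~\ref{prop:rigid} shows the same for the numbers of equations and of unknowns. We make no such claim for the number of independent variables.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} contains the definitions and the rigid cases. In Section~\ref{sec:T3} we construct the hexagon, and in Section~\ref{sec:hull} we study the lamination of profiles with values in it. Neither of these two sections involves a differential operator. The operators and their waves are introduced in Section~\ref{sec:operators}, and the solutions are constructed in Section~\ref{sec:exact}. Section~\ref{sec:conclusions} lists some remaining questions.

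\paragraph{Notation.}
Closed and open segments are denoted by $[p,q]$ and $(p,q)$, and the convex hull of a set $E$ by $\CH(E)$. A \emph{cone} is a set that is invariant under multiplication by non-zero reals. The closed unit ball of $\R^4$ is $B$. For $e\in\R^4$ we write $\partial_e=e\cdot\nabla_x$. For a unit vector $\ell\in\R^2$, the matrix $\Pi_\ell=I-\ell\otimes\ell$ is the orthogonal projection with kernel $\R\ell$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compatibility}

\begin{definition}[Wave cone and compatibility]\label{def:compatibility}
Let $\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$ be an operator on $\R^n$ with constant real matrix coefficients. Its symbol and its wave cone \cite{T} are
\[
\bA(\zeta):=\sum_{|\alpha|=k}\zeta^\alpha A_\alpha,\qquad
\Lambda_\A:=\bigcup_{\zeta\in\R^n\setminus\{0\}}\ker\bA(\zeta).
\]
Two states $a,b$ are compatible if $a-b\in\Lambda_\A$, and incompatible otherwise.
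\end{definition}

\subsection{The wave cone in the plane of three states}

The next proposition shows what a flexible example has to avoid. It is not used in the construction. Its proof is the classical argument with quadratic forms and difference quotients, cf.\ \cite{T,S}.

\begin{proposition}[Rigid cases]\label{prop:rigid}
Let $K$ consist of three pairwise incompatible states and let $L=\Span(K-K)$. Suppose that either
\begin{enumerate}
\item $\dim L=1$, or
\item $\dim L=2$ and there is no $\zeta\in\R^n$ for which $\bA(\zeta)|_L$ is injective.
\end{enumerate}
Then \eqref{eq:problem} is rigid.
\end{proposition}

\begin{proof}
We first find a quadratic form $q$ on $L$ with $q\leqslant0$ on $K-K$ and $q>0$ on $(\Lambda_\A\cap L)\setminus\{0\}$. In the first case we take $q=0$. In the second, incompatibility implies that $\bA(\zeta)|_L$ has rank exactly one for all $\zeta\ne0$. Its kernel therefore depends continuously on the point of the connected space $\R P^{n-1}$ defined by $\zeta$. The three edge directions of $K$ divide the projective line of $L$ into three open arcs, and all the kernels lie in one of them. Let $q$ be the product of two linear forms that vanish at the two ends of this arc, with the sign that makes it positive on the arc. Then $q$ vanishes on two edge directions and is negative on the third.

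By compactness, $c|w|^2\leqslant q(w)+C|\bA(\zeta)w|^2$ for $w\in L$ and $|\zeta|=1$, with some $c,C>0$. Let $u\in L^2(\R^n;L)$. We apply this inequality to the real and imaginary parts of $\hat u(\zeta)$ for $|\zeta|\geqslant1$, and bound the remaining frequencies by the $H^{-1}$ norm. With a new constant $C$ this gives
\begin{equation}\label{eq:garding}
c\|u\|_{L^2}^2\leqslant\int q(u)+C\|\A u\|_{H^{-k}}^2+C\|u\|_{H^{-1}}^2 .
\end{equation}
Let $v$ solve \eqref{eq:problem}, let $\chi\in C_c^\infty(\Omega)$, and for small $h\in\R^n$ set $\delta_hv=v(\cdot+h)-v$ and $u=\chi\,\delta_hv$. Then $q(u)\leqslant0$, and $\A u=\sum_{|\alpha|<k}\partial^\alpha(M_\alpha\delta_hv)$ with fixed matrix fields $M_\alpha\in C_c^\infty(\Omega)$. Moving the difference onto the test function shows that $\|M\delta_hv\|_{H^{-1}}=O(|h|)$ for every $M\in C_c^\infty(\Omega)$. Hence \eqref{eq:garding} gives $\|\chi\,\delta_hv\|_{L^2}=O(|h|)$. So $v\in H^1_{\mathrm{loc}}(\Omega)$, and since $v$ takes finitely many values it is constant.
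\end{proof}

\begin{remark}\label{rem:obstruction}
The proposition applies if there is only one unknown or only one equation. It also applies if $\A u=0$ for some non-zero $u\in L^2(\R^n;L)$ with compact support. Indeed $\hat u$ is then analytic, hence non-zero on a dense set, and $\bA(\zeta)\hat u(\zeta)=0$. So the closed set of $\zeta$ for which $\bA(\zeta)|_L$ is not injective is all of $\R^n$.
\end{remark}

\section{The polygon formed by a $T_3$}\label{sec:T3}

We use the definition of a $T_3$ from \cite[Definition~4.1]{CS}, with a general cone in place of the cone of compatible strains. Indices of vertices, and of the points, lines and coordinates attached to them, are taken modulo three.

\begin{definition}[$T_3$]\label{def:T3}
Let $\Gamma\subset\R^2\setminus\{0\}$ be a cone. Three non-collinear points $a_1,a_2,a_3\in\R^2$ form a $T_3$ with respect to $\Gamma$ if, for each $j$,
\begin{enumerate}
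\item $a_j-a_{j+1}\notin\Gamma$, and
\item there is $c_j\in(a_{j+1},a_{j+2})$ with $c_j-a_j\in\Gamma$.
\end{enumerate}
\end{definition}

Any three non-collinear points form a $T_3$ with respect to an open cone, namely the complement of the three lines $\R(a_j-a_{j+1})$. From now on we fix an \emph{open} cone $\Gamma$ and a set $K=\{a_1,a_2,a_3\}$ that forms a $T_3$ with respect to it. We measure the deviation from $K$ by
\[
\sigma:=1-\vartheta_1^2-\vartheta_2^2-\vartheta_3^2,
\]
where $\vartheta_1,\vartheta_2,\vartheta_3$ are the barycentric coordinates with respect to $K$. This function is concave. On $\CH(K)$ it takes values in $[0,1]$ and vanishes precisely on $K$.

\paragraph{Nodes.}
Any two of the segments $[a_j,c_j]$ cross in the interior of $\CH(K)$. Since $\Gamma$ is open, we can move $c_1$ slightly so that the three segments have no common point. Let $L_j$ be the line through $a_j$ and $c_j$. The \emph{nodes} $n_j:=L_j\cap L_{j-1}$ are then the vertices of a triangle. After interchanging the labels $2$ and $3$ of the states if necessary, we have $n_1\in(a_1,n_2)$.

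Suppose that $n_j\in(a_j,n_{j+1})$. Then $L_{j-1}$ separates $a_j$ from $n_{j+1}$, and it also separates $a_j$ from $a_{j+1}$. So the segment from $a_{j+1}$ to $c_{j+1}$ passes through $n_{j+1}$ before it crosses $L_{j-1}$ at $n_{j+2}$. That is, $n_{j+1}\in(a_{j+1},n_{j+2})$. We conclude that
\begin{equation}\label{eq:nodes}
a_j=n_j+s_j(n_j-n_{j+1})\quad\text{with }s_j>0,\qquad j=1,2,3 .
\end{equation}

\begin{cons}[The hexagon]\label{cons:hexagon}
Let $b_j:=(1-\eps)n_j+\eps n_{j-1}$, where $\eps\in(0,\frac12)$ is so small that $b_j-a_j\in\Gamma$ for all $j$. Set
\[
\ell_j:=\frac{n_j-a_j}{|n_j-a_j|},\qquad
\ell_j':=\frac{b_j-a_j}{|b_j-a_j|},\qquad
D:=\{\ell_1,\ell_2,\ell_3,\ell_1',\ell_2',\ell_3'\}\subset\Gamma .
\]
No two of these six vectors are parallel. Let $U_0$ be the open triangle with vertices $n_1,n_2,n_3$. Let $S_j$ be the union of the open triangle with vertices $a_j,n_j,b_j$ and its base $(n_j,b_j)$. Finally set
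\[
U_1:=U_0\cup S_1,\qquad U_2:=U_1\cup S_2,\qquad U=U_3:=U_2\cup S_3 .
\]
Note that $U\subset\CH(K)$; see Figure~\ref{fig:hexagon}.
\end{cons}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\filldraw[fill=gray!20] (2,-1)--(0.3333,0.6667)--(0,2)--(0,0.3333)--(-1,0)--(0.6667,0)--cycle;
\draw[dotted,thick] (1,0)--(0,1)--(0,0)--cycle;
\draw[dashed] (2,-1)--(0,2)--(-1,0)--cycle;
\node[right] at (2,-1) {$a_1$};
\node[above] at (0,2) {$a_2$};
\node[left] at (-1,0) {$a_3$};
\node[right] at (0.97,0.03) {$n_1$};
\node[left] at (0,1) {$n_2$};
\node[below] at (0,0) {$n_3$};
\node[below] at (0.62,0) {$b_1$};
\node[right] at (0.3333,0.74) {$b_2$};
\node[left] at (0,0.44) {$b_3$};
\node at (0.3,0.3) {$U_0$};
\end{tikzpicture}
\caption{The hexagon $U$. Its edges are parallel to the vectors in $D$. The dashed edges of $\CH(K)$ have directions outside $\Gamma$.}
\label{fig:hexagon}
\end{figure}

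\begin{lemma}\label{lem:hexagon}
The sets $U_j$ are open, and the following hold.
\begin{enumerate}
\item\label{it:segments} For each $\delta>0$ there is $\tau>0$ such that every $p\in U$ with $\sigma(p)\geqslant\delta$ satisfies $[p-\tau\ell,p+\tau\ell]\subset U$ for some $\ell\in D$.
\item\label{it:retract} Let $j\in\{1,2,3\}$, let $\ell\in\{\ell_j,\ell_j'\}$ and let $M\subset U_j$ be compact. There is a continuous function $t\colon M\to\R$ with $p+t(p)\ell\in U_{j-1}$ and $[p,p+t(p)\ell]\subset U_j$ for all $p\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1,z_2,z_3$ be the barycentric coordinates with respect to the nodes. For fixed $j$ let $\alpha,\beta,\gamma$ be those with respect to $a_j,n_j,b_j$, so that $S_j=\{\alpha\geqslant0,\ \beta>0,\ \gamma>0\}$. By \eqref{eq:nodes},
\[
z_{j+1}=-s_j\alpha,\qquad z_{j-1}=\eps\gamma,\qquad z_j=(1+s_j)\alpha+\beta+(1-\eps)\gamma .
\]
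On $\overline{S_j}$ we thus have $z_j\geqslant1-\eps$ and $z_{j\pm1}\leqslant\eps$, so the three sets $\overline{S_j}$ are disjoint. Also $S_j\cap U_0=\emptyset$ and $\overline{S_j}\cap\overline{U_0}=[n_j,b_j]$. In a neighbourhood of $[n_j,b_j]$ we have
\begin{equation}\label{eq:local}
U_{j-1}=\{\gamma>0\}\cap\{\alpha<0\},\qquad
U_j=U=\{\gamma>0\}\cap\bigl(\{\alpha<0\}\cup\{\beta>0\}\bigr).
\end{equation}
In particular the base $(n_j,b_j)$ is interior to $U_j$, and so $U_j$ is open.

\eqref{it:segments} Near any point $q\in\overline U\setminus K$, the set $U$ coincides with the whole plane or with a union of at most two open half-planes whose boundaries are parallel to vectors in $D$. For $q\in[n_j,b_j]$ this follows from \eqref{eq:local}, because $\beta(q)>0$ or $\gamma(q)>0$. Any other such $q$ lies in the closure of exactly one of the four triangles and is not one of its vertices. Consequently there is $r>0$ such that each $p\in U$ with $|p-q|<r$ satisfies $[p-r\ell,p+r\ell]\subset U$ for some $\ell\in D$: take $\ell$ parallel to the boundary of a half-plane that contains $p$. The claim follows by covering the compact set $\overline U\cap\{\sigma\geqslant\delta\}$.

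\eqref{it:retract} Let $d=n_j-a_j$ if $\ell=\ell_j$, and $d=b_j-a_j$ if $\ell=\ell_j'$. Along $d$ the coordinate $\alpha$ decreases at unit rate, while $\beta$ and $\gamma$ do not decrease. The function $\alpha^+$ that equals $\alpha$ on $S_j$ and $0$ on $U_{j-1}$ is continuous on $U_j$. The map $p\mapsto p+\alpha^+(p)d$ fixes $U_{j-1}$ and moves each point of $S_j$ to the base along a segment in $S_j$. It sends $M$ to a compact set $M'\subset U_{j-1}\cup(n_j,b_j)$. By \eqref{eq:local}, the openness of $U_{j-1}$ and compactness, there is $t_0>0$ with $M'+sd\subset U_{j-1}$ for $0<s\leqslant t_0$. We take $t=|d|(\alpha^++t_0)$.
\end{proof}

\section{The lamination hull of the planar profiles}\label{sec:hull}

\subsection{Profiles}

A polynomial $f$ on $\R^4$ \emph{depends only on} a subspace $W\subset\R^4$ if $f=f\circ P_W$, where $P_W$ is the orthogonal projection onto $W$. We call $f$ a \emph{ridge} if this holds with $\dim W=1$, and \emph{planar} if it holds with $\dim W=2$. Every polynomial is a finite sum of ridges, because the $k$th powers of linear forms span the homogeneous polynomials of degree $k$.

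\begin{remark}\label{rem:weierstrass}
A continuous function $\varphi$ on $B$ with $\varphi=\varphi\circ P_W$ is a uniform limit on $B$ of polynomials that depend only on $W$. To see this, compose the polynomials given by the Weierstrass theorem with $P_W$.
\end{remark}

\begin{definition}[Profiles]
A profile is a polynomial map $f\colon\R^4\to\R^2$. It is $U$-valued if $f(B)\subset U$. We equip the space $\PP$ of all profiles with the norm
\[
\|f\|:=\inf\Bigl\{\sum_k\sup_B|f_k|\ \Big|\ f=\sum_kf_k\text{ is a finite sum of ridges}\Bigr\}.
\]
\end{definition}

We have $\sup_B|f|\leqslant\|f\|$, with equality for ridges. In particular this is a norm, and the $U$-valued profiles form an open set. For a linear map $T$ of $\R^2$ with operator norm $|T|$ we have $\|Tf\|\leqslant|T|\,\|f\|$. Completeness of $\PP$ is not needed.

\begin{definition}[Compatible profiles and their hull]\label{def:hull}
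Let
\[
\Lambda:=\{\varphi\ell\ |\ \ell\in D,\ \varphi\text{ a scalar polynomial with }\partial_e\varphi=0\text{ for some unit }e\in\R^4\}.
\]
\begin{enumerate}
\item Two profiles $f,f'$ are compatible if $f-f'\in\Lambda$.
\item The segment $[f,f']$ is admissible if $f$ and $f'$ are compatible and all its elements are $U$-valued.
\item $\Sigma$ is the set of planar $U$-valued profiles.
\item $\HH$ is the smallest subset of $\PP$ that contains $\Sigma$ and contains every admissible segment whose end points it contains.
\end{enumerate}
\end{definition}

All elements of $\HH$ are $U$-valued. If a scalar polynomial $\varphi$ is the sum of a planar polynomial and a ridge then $\varphi\ell\in\Lambda$ for all $\ell\in D$. This is the reason for using four slow variables.

\subsection{The hull is open}

We begin with the analogue of Bhattacharya's lemma on pairwise compatible strains \cite[Section~3.4.1]{B}.

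\begin{lemma}\label{lem:pairwise}
Let $f_1,\dots,f_N\in\HH$ be pairwise compatible, and let all their convex combinations be $U$-valued. Then these convex combinations lie in $\HH$.
\end{lemma}

\begin{proof}
We use induction on the number of non-zero weights in $f=\sum_k\mu_kf_k$. Suppose that $\mu_1,\mu_2>0$. Giving the whole weight $\mu_1+\mu_2$ to $f_1$, or to $f_2$, produces two combinations with fewer terms. They differ by a multiple of $f_1-f_2$, and $f$ lies between them.
\end{proof}

It follows that interior points of $\HH$ can be detected with ridges.

\begin{lemma}\label{lem:ridges}
Let $g$ be a $U$-valued profile, let $\ell,\ell'\in D$ be distinct and let $\rho>0$. Suppose that $g+\varphi\ell+\varphi'\ell'\in\HH$ for all scalar ridges $\varphi,\varphi'$ with $|\varphi|,|\varphi'|\leqslant\rho$ on $B$. Then $g\in\interior\HH$. In particular every constant in $U$ belongs to $\interior\HH$.
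\end{lemma}

\begin{proof}
We may decrease $\rho$ so that $g(B)+[-\rho,\rho]\ell+[-\rho,\rho]\ell'\subset U$. Let $E$ be the set of scalar ridges bounded by $\rho$ on $B$. A finite sum of scalar ridges $\varphi_k$ with $\sum_k\sup_B|\varphi_k|\leqslant\rho$ belongs to $\CH(E)$. Since $\ell,\ell'$ is a basis of $\R^2$, every profile of sufficiently small norm therefore has the form $\psi\ell+\psi'\ell'$ with $\psi,\psi'\in\CH(E)$.

The difference of two ridges is planar. So for fixed $\varphi'\in E$ the profiles $g+\varphi\ell+\varphi'\ell'$, $\varphi\in E$, are pairwise compatible, and Lemma~\ref{lem:pairwise} gives $g+\psi\ell+\varphi'\ell'\in\HH$. As $\varphi'$ ranges over $E$ these profiles are again pairwise compatible. Hence $g+\psi\ell+\psi'\ell'\in\HH$.

If $g$ is constant and $\rho$ is small then $g+\varphi\ell+\varphi'\ell'\in\Sigma$, so the hypothesis holds.
\end{proof}

The next lemma produces new interior points from old ones. A perturbation of $g$ has two components. Each of them is passed on, in amplified form, to an interior point that can absorb it.

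\begin{lemma}[Two routes to the interior]\label{lem:routes}
Let $g\in\Sigma$ and the scalar polynomials $\psi,\psi'$ depend only on one and the same two-dimensional subspace. Let $\ell,\ell'\in D$ be distinct. Suppose that the segments $[g,g+\psi\ell]$ and $[g,g+\psi'\ell']$ are admissible and that $g+\psi\ell,\ g+\psi'\ell'\in\interior\HH$. Then $g\in\interior\HH$.
\end{lemma}

\begin{proof}
Choose $r>0$ such that the balls of radius $r$ about $g+\psi\ell$ and $g+\psi'\ell'$ lie in $\HH$, and such that all profiles within distance $r$ of the two segments are $U$-valued. Then choose $\mu,\rho>0$ with
\[
\mu\bigl(\|\psi\ell\|+\|\psi'\ell'\|\bigr)<\frac r2,\qquad (2+\mu^{-1})\rho<\frac r2 .
\]
Let $\varphi,\varphi'$ be scalar ridges bounded by $\rho$ on $B$, and set
\begin{align*}
f_1&:=g+\psi\ell+(1+\mu^{-1})\varphi\ell+\varphi'\ell', &
f_2&:=g-\mu\psi\ell+\varphi'\ell',\\
f_3&:=g-\mu\psi\ell+\psi'\ell'+(1+\mu^{-1})\varphi'\ell', &
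f_4&:=g-\mu\psi\ell-\mu\psi'\ell' .
\end{align*}
Then
\[
g+\varphi\ell+\varphi'\ell'=\frac{\mu f_1+f_2}{1+\mu},\qquad f_2=\frac{\mu f_3+f_4}{1+\mu},
\]
and the differences
\[
f_1-f_2=(1+\mu)(\psi+\mu^{-1}\varphi)\ell,\qquad f_3-f_4=(1+\mu)(\psi'+\mu^{-1}\varphi')\ell'
\]
lie in $\Lambda$. The profiles $f_1$, $f_2$, $f_3$, $f_4$ are within distance $r$ of $g+\psi\ell$, $g$, $g+\psi'\ell'$, $g$, respectively. So $[f_1,f_2]$ and $[f_3,f_4]$ are admissible and $f_1,f_3\in\HH$. The profile $f_4$ is planar, so $f_4\in\Sigma$. It follows first that $f_2\in\HH$ and then that $g+\varphi\ell+\varphi'\ell'\in\HH$. Lemma~\ref{lem:ridges} completes the proof.
\end{proof}

\begin{proposition}\label{prop:open}
The set $\HH$ is open in $\PP$.
\end{proposition}

\begin{proof}
We show by induction on $j=0,1,2,3$ that every planar profile $g$ with $g(B)\subset U_j$ belongs to $\interior\HH$.

\emph{The triangle of nodes.} For $i=1,2,3$ let $\pi_i$ be the affine map of $\R^2$ that replaces the two barycentric coordinates belonging to $n_i$ and $n_{i+1}$ by their mean. It maps the convex set $U_0$ into itself and fixes its barycentre $o$. By \eqref{eq:nodes} it moves points parallel to $\ell_i$. In the Euclidean structure that makes $U_0$ equilateral, $\pi_i$ is the orthogonal projection onto a median. Hence for $i\ne i'$ the linear part of $\pi_i\pi_{i'}$ has norm $\frac12$ in that structure.

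Suppose that $g$ is planar, $g(B)\subset U_0$ and $g\notin\interior\HH$. By Lemma~\ref{lem:routes} at most one of $\pi_1g,\pi_2g,\pi_3g$ lies in $\interior\HH$. At least two of them thus satisfy the same assumptions as $g$. Repeating this, we find indices $i_1,i_2,\dots$ with $i_{k+1}\ne i_k$ such that none of the profiles $\pi_{i_k}\cdots\pi_{i_1}g$ lies in $\interior\HH$. The linear parts of the maps $\pi_{i_k}\cdots\pi_{i_1}$ tend to zero, so these profiles converge in $\PP$ to the constant $o$. This is a contradiction, because $o\in\interior\HH$ by Lemma~\ref{lem:ridges}.

\emph{The attached triangles.} Let $j\geqslant1$, let $g$ depend only on the plane $W$, and let $g(B)\subset U_j$. For $\ell\in\{\ell_j,\ell_j'\}$ take the function $t$ of Lemma~\ref{lem:hexagon}\eqref{it:retract} with $M=g(B)$. By Remark~\ref{rem:weierstrass} we can approximate $t\circ g$ uniformly on $B$ by a polynomial $\psi$ that depends only on $W$. Since $U_j$ and $U_{j-1}$ are open and $B$ is compact, a sufficiently close approximation makes $[g,g+\psi\ell]$ admissible and gives $(g+\psi\ell)(B)\subset U_{j-1}$. By the inductive hypothesis $g+\psi\ell\in\interior\HH$. This works for both choices of $\ell$, so $g\in\interior\HH$ by Lemma~\ref{lem:routes}.

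We have shown that $\Sigma\subset\interior\HH$. If both end points of an admissible segment lie in $\interior\HH$ then all small translates of the segment are admissible and have end points in $\HH$. So the segment lies in $\interior\HH$. The minimality of $\HH$ now gives $\HH=\interior\HH$.
\end{proof}

\subsection{Lamination towards the states}

Next we show that lamination inside $\HH$ brings every profile close to $K$ on average. We use the iteration of Kohn and Strang \cite{KS}.

\begin{definition}[Splittings]
A splitting of $f\in\HH$ is a pair $(\mu,w)\in(0,1)\times\Lambda$ such that $f+tw\in\HH$ for all $t\in[-\mu,1-\mu]$. For $F\colon\HH\to[0,1]$ we set
\[
RF(f):=\inf\bigl\{\mu F(f+(1-\mu)w)+(1-\mu)F(f-\mu w)\ \big|\ (\mu,w)\text{ is a splitting of }f\bigr\}.
\]
\end{definition}

Taking $w=0$ shows that $RF\leqslant F$. By Proposition~\ref{prop:open}, a splitting of $f$ is also a splitting of all nearby profiles. Hence $RF$ is upper semicontinuous whenever $F$ is. We define a decreasing sequence of upper semicontinuous functions $J_k\colon\HH\to[0,1]$ by
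\[
J_0(f):=\frac1{|B|}\int_B\sigma(f(x))\,dx,\qquad J_{k+1}:=RJ_k .
\]
We also write $N(f):=|B|^{-1}\int_B|f|^2\,dx$.

\begin{lemma}\label{lem:gain}
For each $\delta>0$ there is $c>0$ with the following property. If $g\in\Sigma$ and $J_0(g)\geqslant\delta$, then there is $w\in\Lambda$ with $[g-w,g+w]\subset\Sigma$ and $N(w)\geqslant c$.
\end{lemma}

\begin{proof}
Since $\sigma\leqslant1$, the compact set $Z=\{x\in B\ |\ \sigma(g(x))\geqslant\delta/2\}$ has measure at least $\delta|B|/2$. Let $\tau$ be given by Lemma~\ref{lem:hexagon}\eqref{it:segments} for $\delta/2$. The six open sets $O_\ell=\{p\ |\ [p-\tau\ell,p+\tau\ell]\subset U\}$, $\ell\in D$, cover $g(Z)$. Choose continuous functions $\chi_\ell\colon\R^2\to[0,1]$, supported in $O_\ell$, whose sum is $1$ on $g(Z)$. For some $\ell$ the mean of $\chi_\ell\circ g$ over $B$ is at least $\delta/12$.

The function $\varphi_0=\tau\chi_\ell\circ g$ then has mean square at least $(\tau\delta/12)^2$. Moreover $\{g(x)+s\varphi_0(x)\ell\ |\ x\in B,\ |s|\leqslant1\}$ is a compact subset of $U$. By Remark~\ref{rem:weierstrass} we can approximate $\varphi_0$ uniformly by a polynomial $\varphi$ that depends only on the same plane as $g$. For a sufficiently close approximation, $w=\varphi\ell$ has the required properties with $c=\frac12(\tau\delta/12)^2$.
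\end{proof}

\begin{proposition}\label{prop:zero}
For every $f\in\HH$ we have $J_k(f)\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Let $J_\infty=\lim_kJ_k$. Passing to the limit in the definition of $J_{k+1}$ shows that $J_\infty$ is convex on every admissible segment in $\HH$. As $J_\infty\geqslant0$, its zero set contains every admissible segment whose end points it contains. It therefore suffices to prove that $J_\infty=0$ on $\Sigma$.

Suppose that $J_\infty(g_0)=2\delta>0$ for some $g_0\in\Sigma$, and let $c$ be the constant of Lemma~\ref{lem:gain} for this $\delta$. Since $U$ is bounded there is $\theta>0$ with $\theta N\leqslant\delta$ on $\Sigma$. Set $\Psi=J_\infty+\theta N$, and choose $g\in\Sigma$ with
\[
\Psi(g)\geqslant2\delta\qquad\text{and}\qquad\Psi(g)>\sup_\Sigma\Psi-\theta c .
\]
Then $J_0(g)\geqslant J_\infty(g)\geqslant\delta$. With $w$ from Lemma~\ref{lem:gain} we obtain
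\[
\tfrac12\Psi(g+w)+\tfrac12\Psi(g-w)\geqslant\Psi(g)+\theta N(w)>\sup_\Sigma\Psi .
\]
This is impossible because $g\pm w\in\Sigma$.
\end{proof}

\section{The operators and their waves}\label{sec:operators}

We now turn to operators that act on $\R^2$-valued maps of $(x,y)\in\R^4\times\R^m$. The following property says that each element of $\Lambda$ is approximately the amplitude of an exact solution that oscillates rapidly in $y$.

\begin{definition}[Adapted operators]\label{def:adapted}
The operator $\A$ is adapted to $D$ if, for each $\ell\in D$ and each unit vector $e\in\R^4$, there is $\eta\in\R^m\setminus\{0\}$ with the following property. For every scalar polynomial $\varphi(x,y)$ with $\partial_e\varphi=0$ there are $\mathbb C^2$-valued polynomials $\Phi_\lambda(x,y)$, defined for all large $\lambda$ and of degree at most $\deg\varphi$, such that
\[
\A\bigl(\ee^{\ii\lambda\eta\cdot y}\Phi_\lambda\bigr)=0\qquad\text{and}\qquad
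\Phi_\lambda\to\varphi\ell\quad\text{coefficientwise as }\lambda\to\infty .
\]
\end{definition}

The waves below are those of geometrical optics \cite{L}. With polynomial amplitudes the construction takes place in a finite-dimensional space and gives exact solutions. We use the antiderivative
\[
(I_e\Phi)(x,y):=\int_0^{e\cdot x}\Phi(x-se,y)\,ds .
\]
It satisfies $\partial_eI_e\Phi=\Phi$ and raises the degree of a polynomial by at most one.

\subsection{An operator of second order}

\begin{cons}\label{cons:operator}
Let $m=24$ and write $y=(y_\ell)_{\ell\in D}$ with $y_\ell\in\R^4$. For $\kappa>0$ set
\begin{equation}\label{eq:operator}
\A_\kappa v:=\Delta_xv+\sum_{\ell\in D}\Bigl(\kappa\,(\nabla_x\cdot\nabla_{y_\ell})v+\Pi_\ell\,\Delta_{y_\ell}v\Bigr),
\end{equation}
where the scalar differential operators act on each component of $v$.
\end{cons}

\begin{lemma}[The wave cone]\label{lem:cone}
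If $w\in\R^2$ is a unit vector with $|\Pi_\ell w|\geqslant2\kappa$ for all $\ell\in D$, then $w\notin\Lambda_{\A_\kappa}$. In particular $\Lambda_{\A_\kappa}\subset\Gamma\cup\{0\}$ for all sufficiently small $\kappa$.
\end{lemma}

\begin{proof}
For a frequency $(\xi,\eta)\ne0$ we have
\begin{align*}
w\cdot\bA_\kappa(\xi,\eta)w
&=|\xi|^2+\sum_{\ell\in D}\bigl(\kappa\,\xi\cdot\eta_\ell+|\Pi_\ell w|^2|\eta_\ell|^2\bigr)\\
&\geqslant\sum_{\ell\in D}\Bigl(\tfrac16|\xi|^2-\kappa|\xi||\eta_\ell|+4\kappa^2|\eta_\ell|^2\Bigr)>0,
\end{align*}
because the form $\frac16s^2-st+4t^2$ is positive definite. The second statement follows since $\Gamma$ is an open cone that contains $D$.
\end{proof}

\begin{lemma}[Exact waves]\label{lem:waves}
For every $\kappa>0$ the operator $\A_\kappa$ is adapted to $D$.
\end{lemma}

\begin{proof}
Given $\ell$ and $e$, define $\eta$ by $\eta\cdot y=e\cdot y_\ell$. Write $\Pi=\Pi_\ell$ and $\partial'=e\cdot\nabla_{y_\ell}$. Then
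\begin{equation}\label{eq:conjugate}
\ee^{-\ii\lambda\eta\cdot y}\A_\kappa\bigl(\ee^{\ii\lambda\eta\cdot y}\Phi\bigr)
=-\lambda^2\Pi\Phi+\ii\lambda\bigl(\kappa\,\partial_e\Phi+2\Pi\,\partial'\Phi\bigr)+\A_\kappa\Phi .
\end{equation}
Consider the linear map
\[
T_\lambda\Phi:=\frac{\ii}{\lambda}\,\Pi\bigl(\kappa\,\partial_e\Phi+2\,\partial'\Phi\bigr)
+\frac1{\lambda^2}\,\Pi\A_\kappa\Phi
+\frac{\ii}{\kappa\lambda}\,(I-\Pi)I_e\A_\kappa\Phi .
\]
It maps the finite-dimensional space of $\mathbb C^2$-valued polynomials of degree at most $\deg\varphi$ into itself, and it tends to zero as $\lambda\to\infty$. So for large $\lambda$ the equation
\begin{equation}\label{eq:fixed}
\Phi=\varphi\ell+T_\lambda\Phi
\end{equation}
has a solution $\Phi_\lambda$ in that space, and $\Phi_\lambda\to\varphi\ell$. Applying $\lambda^2\Pi$ to \eqref{eq:fixed} shows that $\Pi$ annihilates the right-hand side of \eqref{eq:conjugate}. Applying $\ii\kappa\lambda\,\partial_e(I-\Pi)$ to \eqref{eq:fixed} and using $\partial_e\varphi=0$ shows that $I-\Pi$ annihilates it too.
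\end{proof}

\subsection{An operator in nine variables}

\begin{lemma}\label{lem:nine}
For $m=5$ there is a homogeneous operator of order $20$ that is adapted to $D$ and has wave cone $\bigcup_{\ell\in D}\R\ell$.
\end{lemma}

\begin{proof}
Enumerate $D$ as $d_1,\dots,d_6$. For $\xi\in\R^4$, $\eta=(\eta',\eta_0)\in\R^4\times\R$ and $j=1,\dots,6$ set
\[
p_j(\xi,\eta):=\bigl(|\eta'|^2-j\eta_0^2\bigr)^2+|\xi|^4+\kappa\,(\xi\cdot\eta')\,\eta_0^2 .
\]
For $\kappa=0$ no two of these quartic forms have a common zero on the unit sphere. By compactness this remains true for some $\kappa>0$, which we fix. Let $\A v=0$ be the system
\[
\Bigl(\prod_{k\ne j}p_k(\partial)\Bigr)\Pi_{d_j}v=0,\qquad j=1,\dots,6 .
\]
Its symbol is injective where no $p_j$ vanishes, and has kernel $\R d_j$ at the non-zero zeros of $p_j$. For a unit vector $e\in\R^4$ and $\eta=(\sqrt j\,e,1)$, the point $(0,\eta)$ is such a zero. This determines the wave cone.

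Let $q_k$ be the homogeneous term of degree $k$ in the Taylor expansion of $p_j$ at this point. Then $q_0=0$ and $q_1(\partial)=\kappa\sqrt j\,\partial_e$, so
\[
\ee^{-\ii\lambda\eta\cdot y}p_j(\partial)\bigl(\ee^{\ii\lambda\eta\cdot y}\psi\bigr)
=(\ii\lambda)^3\kappa\sqrt j\,\partial_e\psi+\sum_{k=2}^4(\ii\lambda)^{4-k}q_k(\partial)\psi .
\]
If $\partial_e\varphi=0$, this vanishes whenever
\[
\psi=\varphi-\frac1{\kappa\sqrt j}\sum_{k=2}^4(\ii\lambda)^{1-k}I_e\,q_k(\partial)\psi .
\]
As with \eqref{eq:fixed}, for large $\lambda$ this equation has polynomial solutions $\psi_\lambda\to\varphi$ of degree at most $\deg\varphi$. Finally $p_j(\partial)u=0$ implies $\A(ud_j)=0$, because the $j$th equation contains the factor $\Pi_{d_j}$ and the others contain $p_j(\partial)$. So we can take $\Phi_\lambda=\psi_\lambda d_j$.
\end{proof}

\section{Exact microstructures with three states}\label{sec:exact}

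\subsection{From laminates of profiles to solutions}

Let $\A$ be a homogeneous operator with constant real coefficients that is adapted to $D$. Set $Y=[-1,1]^m$ and $Q=B\times Y$, and write $v_y=v(\cdot,y)$.

\begin{definition}[Subsolutions]
$X_0$ is the set of smooth maps $v\colon\R^4\times\R^m\to\R^2$ such that $\A v=0$, each $v_y$ is a polynomial of degree bounded independently of $y$, and $v_y\in\HH$ for all $y\in Y$.
\end{definition}

The constants in $U$ belong to $X_0$. For $v\in X_0$ we have $v(Q)\subset U$. The map $y\mapsto v_y$ is continuous into $\PP$, since it takes values in a finite-dimensional subspace.

The next lemma carries out one step of lamination inside $X_0$.

\begin{lemma}\label{lem:step}
Let $F\colon\HH\to[0,1]$ be upper semicontinuous, let $v\in X_0$ and let $\delta>0$. Then there are $v^\lambda\in X_0$, defined for large $\lambda$, such that $v^\lambda\rightharpoonup v$ in $L^2(Q;\R^2)$ as $\lambda\to\infty$ and
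\[
\limsup_{\lambda\to\infty}\int_YF(v_y^\lambda)\,dy\leqslant\int_YRF(v_y)\,dy+\delta .
\]
\end{lemma}

\begin{proof}
\emph{Choice of splittings.} The function $y\mapsto RF(v_y)$ is bounded and upper semicontinuous. So there is a continuous function $G$ on $Y$ with
\[
G(y)>RF(v_y)\quad\text{for all }y\in Y,\qquad\int_YG\,dy\leqslant\int_YRF(v_y)\,dy+\frac\delta2 .
\]
For each $y$ choose a splitting of $v_y$ for which the weighted mean of $F$ at the two ends is less than $G(y)$. We now use the openness of $\HH$, the upper semicontinuity of $F$ and the compactness of $Y$. They give $\rho>0$, a subdivision of $Y$ into finitely many closed cubes $Y_j$, pairs $(\mu_j,w_j)\in(0,1)\times\Lambda$ and numbers $c_j^\pm\geqslant0$ such that, for all $y\in Y_j$ and all $h\in\PP$ with $\|h\|\leqslant\rho$,
\begin{subequations}\label{eq:choice}
\begin{gather}
v_y+tw_j+h\in\HH\quad\text{for }t\in[-\mu_j,1-\mu_j],\label{eq:choice-a}\\
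F\bigl(v_y+(1-\mu_j)w_j+h\bigr)\leqslant c_j^+,\qquad F\bigl(v_y-\mu_jw_j+h\bigr)\leqslant c_j^-,\label{eq:choice-b}\\
\mu_jc_j^++(1-\mu_j)c_j^-\leqslant G(y).\label{eq:choice-c}
\end{gather}
\end{subequations}
Each $w_j$ has the form $\varphi\ell$ with $\ell\in D$ and $\partial_e\varphi=0$. Let $\eta_j\ne0$ be the vector that Definition~\ref{def:adapted} provides for this $\ell$ and $e$.

\emph{An approximate solution.} Let $\nu=\delta/(4|Y|)$. Choose continuous functions $\omega_j\colon Y\to[0,1]$ that vanish outside the interior of $Y_j$ and equal $1$ on $Y_j$ except on a set of measure at most $\nu|Y_j|$. Let $\theta_j^0$ be a $2\pi$-periodic step function that equals $1-\mu_j$ on a fraction $\mu_j$ of the period and $-\mu_j$ on the rest. Mollifying it gives a continuous periodic function $\theta_j$ with mean zero and values in $[-\mu_j,1-\mu_j]$, which differs from $\theta_j^0$ on at most a fraction $\nu$ of the period. Set
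\[
u^\lambda(x,y):=v(x,y)+\sum_j\omega_j(y)\,\theta_j(\lambda\eta_j\cdot y)\,w_j(x).
\]

\emph{An exact solution.} Define $\tilde u^\lambda$ by the same formula, with $\omega_j$ replaced by a real polynomial $\tilde\omega_j$ and $\theta_j$ by a trigonometric polynomial $\tilde\theta_j(s)=\operatorname{Re}\sum_{k=1}^M\gamma_{jk}\ee^{\ii ks}$ without constant term. We choose these uniform approximations so close that
\[
\|\tilde u_y^\lambda-u_y^\lambda\|\leqslant\rho/2\qquad\text{for all }y\in Y\text{ and all }\lambda .
\]
Multiplication by $\tilde\omega_j(y)$ preserves the condition $\partial_e\varphi=0$. So Definition~\ref{def:adapted} provides polynomials $\Phi_{j,\lambda}\to\tilde\omega_jw_j$ of bounded degree with $\A(\ee^{\ii\lambda\eta_j\cdot y}\Phi_{j,\lambda})=0$. Set
\[
v^\lambda:=v+\operatorname{Re}\sum_j\sum_{k=1}^M\gamma_{jk}\,\ee^{\ii k\lambda\eta_j\cdot y}\,\Phi_{j,k\lambda}.
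\]
Since $\A$ has real coefficients, $\A v^\lambda=0$. The profiles $v_y^\lambda-\tilde u_y^\lambda$ lie in a fixed finite-dimensional subspace of $\PP$, and their coefficients tend to zero uniformly for $y\in Y$. Hence $\sup_{y\in Y}\|v_y^\lambda-\tilde u_y^\lambda\|\to0$, and for large $\lambda$
\[
\|v_y^\lambda-u_y^\lambda\|\leqslant\rho\qquad\text{for all }y\in Y .
\]
By \eqref{eq:choice-a}, $v^\lambda\in X_0$. By the Riemann--Lebesgue lemma $\tilde u^\lambda\rightharpoonup v$, and so $v^\lambda\rightharpoonup v$.

\emph{The estimate.} Let $y\in Y_j$ be a point at which $\omega_j(y)=1$ and $\theta_j(\lambda\eta_j\cdot y)=\theta_j^0(\lambda\eta_j\cdot y)$. Then \eqref{eq:choice-b} bounds $F(v_y^\lambda)$ by $c_j^+$ or $c_j^-$, according to the sign of $\theta_j^0(\lambda\eta_j\cdot y)$. At all other points we use $F\leqslant1$. A bounded periodic function of $\lambda\eta_j\cdot y$ converges weakly to its mean, so \eqref{eq:choice-c} gives
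\[
\limsup_{\lambda\to\infty}\int_{Y_j}F(v_y^\lambda)\,dy
\leqslant\bigl(\mu_jc_j^++(1-\mu_j)c_j^-+2\nu\bigr)|Y_j|
\leqslant\int_{Y_j}G\,dy+2\nu|Y_j| .
\]
Summing over $j$ completes the proof.
\end{proof}

We pass to exact solutions by the Baire category method, cf.\ \cite{DM,K}.

\begin{proposition}\label{prop:solutions}
Let $\Omega\subset\R^{4+m}$ be non-empty, open and bounded, and let $p\in U$. Then the constant $p$ is the weak-$*$ limit in $L^\infty(\Omega;\R^2)$ of a sequence of solutions of \eqref{eq:problem}. Each of them takes each of the values $a_1,a_2,a_3$ on a set of positive measure in every ball contained in $\Omega$.
\end{proposition}

\begin{proof}
Since $\A$ is homogeneous, we may assume after a dilation that $\Omega\subset Q$. Let $X$ be the weak closure of $X_0$ in $L^2(Q;\R^2)$. With the weak topology it is a compact metrisable space. Its elements satisfy $\A v=0$ in the interior of $Q$ and take values in $\CH(K)$. Because $\sigma$ is concave, the sets
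\[
X^\delta:=\Bigl\{v\in X\ \Big|\ \frac1{|B|}\int_Q\sigma(v)<\delta\Bigr\},\qquad\delta>0,
\]
are open in $X$.

They are also dense. Let $O\subset X$ be non-empty and open, and pick $v\in O\cap X_0$. By Proposition~\ref{prop:zero} and dominated convergence, $\int_YJ_k(v_y)\,dy<\delta$ for some $k$. If $k\geqslant1$, Lemma~\ref{lem:step} with $F=J_{k-1}$ gives $v'\in O\cap X_0$ with $\int_YJ_{k-1}(v_y')\,dy<\delta$. After $k$ such steps we reach an element of $O\cap X^\delta$.

For a ball $V\subset Q$ and $j\in\{1,2,3\}$, the set $\{v\in X\ |\ \int_V\vartheta_j(v)>0\}$ is open, since $\vartheta_j$ is affine. It is dense because it contains $X_0$: the open set $U$ lies in the interior of $\CH(K)$. We intersect these sets, over all $j$ and all balls with rational centre and radius, with the sets $X^{1/k}$, $k\geqslant1$. By Baire's theorem the intersection is dense in $X$. Its elements satisfy $\sigma(v)=0$ a.e., so they take values in $K$, and they take each value on a set of positive measure in every ball. Since $p\in X$, a sequence of them converges weakly to $p$. This sequence is uniformly bounded, and we restrict it to $\Omega$.
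\end{proof}

\subsection{Flexibility of the three-state problem}

\begin{theorem}\label{thm:main}
Let $K=\{a_1,a_2,a_3\}\subset\R^2$ form a $T_3$ with respect to an open cone $\Gamma$. Then there are a non-empty open set $U\subset\R^2$ and a homogeneous second-order operator $\A$ on $\R^{28}$, with constant real $2\times2$ coefficients, such that:
\begin{enumerate}
\item $\Lambda_\A\subset\Gamma\cup\{0\}$. In particular the three states are pairwise incompatible.
\item\label{it:flexible} On every non-empty bounded open set $\Omega$, each constant in $U$ is a weak-$*$ limit of solutions of \eqref{eq:problem} that take each of the three values on a set of positive measure in every ball contained in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $U$ and $D$ from Construction~\ref{cons:hexagon}, and $\A=\A_\kappa$ from Construction~\ref{cons:operator} with $\kappa$ small. The first statement is Lemma~\ref{lem:cone}. The second follows from Lemma~\ref{lem:waves} and Proposition~\ref{prop:solutions}.
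\end{proof}

Together with Proposition~\ref{prop:rigid} and the observation after Definition~\ref{def:T3}, this characterises the triples that can occur. Three points of the plane are pairwise incompatible and flexible for some operator if and only if they are not collinear.

\begin{example}[Explicit states and coefficients]\label{eg:explicit}
Let
\[
a_1=(2,-1),\qquad a_2=(0,2),\qquad a_3=(-1,0),
\]
with nodes $n_1=(1,0)$, $n_2=(0,1)$, $n_3=(0,0)$ and $\eps=\frac13$, as in Figure~\ref{fig:hexagon}. Then $D$ consists of the unit vectors in the directions
\[
(-1,1),\quad(0,-1),\quad(1,0),\quad(-4,3),\quad(1,-4),\quad(3,1).
\]
The edges of $\CH(K)$ have directions $(2,-3)$, $(1,2)$ and $(-3,1)$. The sine of the angle between an edge and a vector in $D$ is at least $1/\sqrt{26}$, with equality for $(2,-3)$ and $(-1,1)$. Since $1/\sqrt{26}>\frac16$, Lemma~\ref{lem:cone} shows that the states are pairwise incompatible for the operator \eqref{eq:operator} with $\kappa=\frac1{12}$. By Lemma~\ref{lem:waves} and Proposition~\ref{prop:solutions} they are flexible for it.
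\end{example}

The convex integration theory in \cite{ST} is developed for operators of constant rank. The operator $\A_\kappa$ does not have constant rank, but it is the restriction to a plane of a standard operator that does. For a pair $M=(M^1,M^2)$ of symmetric $n\times n$ matrix fields on $\R^n$, the \emph{double divergence} is
\[
\mathcal DM:=\Bigl(\sum_{i,j}\partial_i\partial_jM^1_{ij},\ \sum_{i,j}\partial_i\partial_jM^2_{ij}\Bigr).
\]
Its symbol $M\mapsto(\zeta\cdot M^1\zeta,\ \zeta\cdot M^2\zeta)$ has rank two for all $\zeta\ne0$.

\begin{corollary}[Constant rank, and all orders]\label{cor:divdiv}
Let $n=28$ and $k\geqslant2$. There are three pairwise incompatible states for which \eqref{eq:problem} is flexible for the operator $\nabla^{k-2}\mathcal D$, which has order $k$ and constant rank.
\end{corollary}

\begin{proof}
Let $\A$ and $K$ be as in Theorem~\ref{thm:main}. For $w\in\R^2$ the two components of $\bA(\zeta)w$ are quadratic forms in $\zeta$. Let $\iota(w)$ be the pair of their symmetric matrices. The map $\iota$ is linear. It is injective because $\bA(\xi,0)=|\xi|^2I$. By construction $\mathcal D(\iota(v))=\A v$, and $\iota(w)\in\Lambda_{\mathcal D}$ if and only if $w\in\Lambda_\A$. So the states $\iota(a_j)$ are pairwise incompatible for $\mathcal D$, and $\iota$ maps non-constant solutions to non-constant solutions. Composing with $\nabla^{k-2}$ preserves these solutions and does not change the kernel of the symbol at any $\zeta\neq0$.
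\end{proof}

\begin{theorem}\label{thm:nine}
Let $K$ and $\Gamma$ be as in Theorem~\ref{thm:main}. There is a homogeneous operator of order $20$ on $\R^9$ whose wave cone is the union of six lines in $\Gamma\cup\{0\}$ and for which conclusion \eqref{it:flexible} of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:nine} with Proposition~\ref{prop:solutions}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection{Mathematical comments}

\paragraph{The number of variables.}
The least number of pairwise incompatible states that can support a non-constant solution of a homogeneous linear system is three, and the least order at which three suffice is two. Our examples use $28$ variables at order two and nine variables at higher order. We do not know the least possible number in either case.

\paragraph{The domain.}
The profiles are controlled only on the ball $B$, so the solutions live on bounded domains, as in the formulation of the problem in \cite{DPR,ST}. The construction does not produce periodic or entire solutions, and we do not know whether these exist.

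\subsection{Implications for mechanics}

By Theorem~\ref{thm:main}, a rigidity theorem for three linear strains cannot rest only on pairwise incompatibility and on the order of the compatibility equations. It has to use their particular form, as \cite{IKRTZ} does.

One difference is visible in the compatible cone. In the plane of a $T_3$ of $3\times3$ strains with equal trace there are exactly three compatible directions \cite[Sections~3 and~4]{CS}. Our hexagon needs six, two at each state, and both directions at a state are used in Lemma~\ref{lem:routes}. The construction therefore does not apply to the $T_3$s of monoclinic-I martensite. It would be interesting to know whether a $T_3$ with exactly three compatible directions can be flexible for any operator.

\end{document}
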